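\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pat}[1]{\#\mathtt{#1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Balanced Permutations from Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation is \emph{$k$-balanced} if it contains the same number of copies of each of the $k!$ patterns of order $k$. Beniamini, Lavee and Linial proved that for $k\le 3$ such permutations exist in every order allowed by divisibility, and that for $k\ge4$ there are none. We give a short proof of this classification that can be checked entirely by hand. For $k=3$, their six infinite families and nineteen additional permutations are replaced by one construction, whose parameters come from a greedy subset sum. For $k\ge4$, a variance argument known from graph theory gives both non-existence and their $\Omega(n^{k-1})$ lower bound on the distance from balance.
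\end{abstract}

\section{Introduction}

Any $k$ entries of a permutation $\pi\in\Sym_n$ have the same relative order as exactly one $\tau\in\Sym_k$, their \emph{pattern}. Write $\#\tau(\pi)$ for the number of sets of $k$ entries with pattern $\tau$. The average of this number over $\Sym_n$ is $\binom nk/k!$, and for $n\ge k$ we call $\pi$ \emph{$k$-balanced} if
\[
\forall \tau\in\Sym_k:\quad \#\tau(\pi)=\frac{1}{k!}\binom nk .
\]

\paragraph{Exact and approximate balance.}
Cooper and Petrarca \cite{CP} observed that a $k$-balanced permutation of order $n$ can exist only if $r!\mid\binom nr$ for all $r\le k$. Integers $n\ge k$ with this property are called \emph{admissible} for $k$. They conjectured that admissibility is also sufficient. Beniamini, Lavee and Linial \cite{BLL} showed that this is true for $k\le3$ and false for $k\ge4$. The same threshold appears for approximate balance, where patterns of order $4$ force quasirandomness \cite{KP}, and for graphs whose subgraph counts equal their expected values \cite{JK,JS,NPS}.

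\subsection{Our Contribution}

We give a simpler, self-contained proof of the classification in \cite{BLL}, including its quantitative form. The three theorems below are Theorems 1--3 of that paper.

\paragraph{Existence for $k\le3$.}
This is the harder half of the classification, and the one for which we have a new argument.

\begin{thm}\label{thm:exist}
Let $k\le3$ and $n\ge k$. Then $\Sym_n$ contains a $k$-balanced permutation if and only if $n$ is admissible for $k$.
\end{thm}

To our knowledge, the only earlier proof is that of \cite{BLL}. For $k=3$ it uses permutations invariant under a quarter turn, a symmetry which also guided the computer searches of \cite{CP}. This reduces balance to a single equation. An almost balanced permutation is then corrected by inserting between two and eight specially chosen points in each quadrant, with a different list for each of six residues modulo $36$. Five of the six families are verified by computing pattern counts at four values of a parameter. Nineteen orders, the largest being $153$, are left over and are covered by a table of permutations.

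We keep the quarter turn, and solve the equation differently. Goodman's count of monochromatic triangles \cite{Goodman} turns it into a condition on a sum of squares, with one square for each orbit of the rotation. We arrange the orbits so that these squares can be switched on and off \emph{independently}. What remains is a subset sum problem. The greedy algorithm solves it up to a remainder of at most $7$, which four spare orbits absorb. The construction is explicit, treats all residues together, and covers every admissible $n$. For $n=9,20,28,29$ our general estimate on the number of spare orbits does not apply, and a one-line addition takes its place.

\paragraph{Non-existence and distance for $k\ge4$.}
Let $\delta_k(\pi)=\max_{\tau\in\Sym_k}\big|\#\tau(\pi)-\binom nk/k!\big|$.

\begin{thm}\label{thm:none}
If $n\ge k\ge4$, then no permutation in $\Sym_n$ is $k$-balanced.
\end{thm}

\begin{thm}\label{thm:far}
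If $n\ge k\ge4$, then every $\pi\in\Sym_n$ satisfies $\delta_k(\pi)\ge n^{k-1}/(18\,k!\,k^k)$.
\end{thm}

The proofs in \cite{BLL} expand a product of two pattern counts and calculate with the coefficients. These coefficients are not needed: a $k$-balanced permutation would force the number of inversions of a random permutation to have variance zero. This idea is not ours. It is the argument given for graphs by Naves, Pikhurko and Scott \cite[Lemma 2.2]{NPS}, who trace it to Janson and Kratochv\'il \cite{JK}, and we only carry it over to permutations. The exponent in Theorem~\ref{thm:far} was shown to be optimal in \cite{BLL} for $k=4$, and by Schein \cite{Schein} for every $k\ge4$. We do not revisit these upper bounds, or the separate result of \cite{BLL} in which $k$ grows with $n$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\pi(A)$ for the pattern of $\pi$ on a set of positions $A\subseteq[n]$. Expectations are over a uniformly random element of $\Sym_n$, and $\sgn 0=0$. A finite set in the plane with distinct $x$-coordinates and distinct $y$-coordinates defines a permutation, obtained by reading the ranks of the $y$-coordinates from left to right.

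\begin{definition}[local statistic]
Let $n\ge k$. A function $F:\Sym_n\to\RR$ is \emph{$k$-local}, with \emph{kernel} $g:\Sym_k\to\RR$, if $F(\pi)=\sum_{A\in\binom{[n]}k}g(\pi(A))$ for all $\pi$.
\end{definition}

\begin{lemma}[deviation of a local statistic]\label{lem:local}
If $F$ is $k$-local with kernel $g$, then every $\pi\in\Sym_n$ satisfies
\[
|F(\pi)-\E[F]|\le k!\cdot\max|g|\cdot\delta_k(\pi).
\]
In particular, $F(\pi)=\E[F]$ if $\pi$ is $k$-balanced.
\end{lemma}
\begin{proof}
We have $F=\sum_{\tau\in\Sym_k}g(\tau)\,\#\tau$ and $\E[\#\tau]=\binom nk/k!$.
\end{proof}

\begin{corollary}[admissibility is necessary]\label{cor:nec}
If $\pi\in\Sym_n$ is $k$-balanced, then $n$ is admissible for $k$.
\end{corollary}
\begin{proof}
Let $r\le k$ and $\tau\in\Sym_r$. Each $r$-subset of $[n]$ lies in $\binom{n-r}{k-r}$ subsets of size $k$, so $\#\tau$ is $k$-local with kernel $\sigma\mapsto\#\tau(\sigma)/\binom{n-r}{k-r}$. Hence $\binom nr/r!=\E[\#\tau]=\#\tau(\pi)$ is an integer.
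\end{proof}

\section{Existence of \texorpdfstring{$k$}{k}-Balanced Permutations for \texorpdfstring{$k\le3$}{k<=3}}

Every permutation is $1$-balanced. For $k=2,3$, admissibility requires $\binom n2$ to be even, that is, $n\equiv0,1\pmod4$. Throughout this section we therefore write
\[
n=4m+c-1,\qquad m\ge1,\qquad c\in\{1,2\}.
\]

\subsection{Rotation-Invariant Permutations}

\begin{definition}[seed]
A \emph{seed} is a set $Q=\{p_0,\dots,p_{m-1}\}\subset(0,\infty)^2$ whose $2m$ coordinates are all distinct. Let $P$ consist of the points
\[
(x,y),\quad(y,-x),\quad(-x,-y),\quad(-y,x)\qquad\text{for }(x,y)\in Q,
\]
together with the origin if $c=2$. These $n$ points have distinct $x$-coordinates and distinct $y$-coordinates, and we denote their permutation by $\pi_Q\in\Sym_n$.
\end{definition}

The next observation is the reduction used in \cite{BLL}. It already settles the case $k=2$.

\begin{lemma}[one equation suffices]\label{lem:rot}
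For every seed $Q$, the permutation $\pi_Q$ is $2$-balanced. It is $3$-balanced if and only if $\pat{132}(\pi_Q)=\binom n3/6$.
\end{lemma}
\begin{proof}
The rotation $(x,y)\mapsto(y,-x)$ preserves $P$, and acts on the patterns of its subsets by
\[
\mathtt{12}\leftrightarrow\mathtt{21},\qquad
\mathtt{123}\leftrightarrow\mathtt{321},\qquad
\mathtt{132}\to\mathtt{312}\to\mathtt{213}\to\mathtt{231}\to\mathtt{132}.
\]
Patterns in the same cycle thus have equal counts, and the six counts of order $3$ add up to $\binom n3$.
\end{proof}

\subsection{Balance as a Sum of Squares}

For points $p=(x,y)$ and $q=(u,v)$ of a seed $Q$, let
\begin{equation}\label{eq:f}
f(p,q)=\tfrac12\big[\sgn(x-u)\sgn(y-v)+\sgn(x-v)+1+\sgn(y-u)\big].
\end{equation}
Define the \emph{score} $h_j$ of $p_j$ and the \emph{weight} of $Q$ by
\[
h_j=\sum_{i\ne j}f(p_j,p_i),\qquad W(Q)=\sum_{j=0}^{m-1}\frac{h_j(h_j+c)}2 .
\]

\begin{lemma}[the target weight]\label{lem:target}
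The permutation $\pi_Q$ is $3$-balanced if and only if $W(Q)=T$, where
\begin{equation}\label{eq:T}
T=\frac{m(m+1)(4m-1)}{18}+c\cdot\frac{m(m-1)}6 .
\end{equation}
If $n$ is admissible for $k=3$, then $T$ is an integer.
\end{lemma}
\begin{proof}
Give a pair of points of $P$ the sign $+1$ if it is ascending and $-1$ if it is descending. Let $s(p)$ be the sum of the signs of the pairs containing $p$. Following Goodman \cite{Goodman}, we count the ways to choose an ascending pair and a descending pair with a point in common. A monotone triple contains no such choice, and every other triple contains two. Each point $p$ lies in $(n-1+s(p))/2$ ascending and $(n-1-s(p))/2$ descending pairs. Since the four non-monotone patterns have equal counts,
\begin{equation}\label{eq:goodman}
8\cdot\pat{132}(\pi_Q)=\sum_{p\in P}\frac{(n-1)^2-s(p)^2}4 .
\end{equation}

The four terms in the bracket of \eqref{eq:f} are the signs of the pairs that $p$ forms with $(u,v)$, $(v,-u)$, $(-u,-v)$ and $(-v,u)$. So for $i\neq j$ the orbit of $p_i$ contributes $2f(p_j,p_i)$ to $s(p_j)$. The other three points in the orbit of $p_j=(x,y)$ contribute $\sgn(x-y)+1+\sgn(y-x)=1$, and the origin contributes $1$ if present. Thus $s(p_j)=c+2h_j$. The rotation reverses all signs, so $s^2$ is constant on orbits and $s$ vanishes at the origin. Therefore $\sum_{p\in P}s(p)^2=4mc^2+32\,W(Q)$, and \eqref{eq:goodman} becomes
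\[
\pat{132}(\pi_Q)=N-W(Q),\qquad
N=\frac{n(n-1)^2-4mc^2}{32}=
\begin{cases}2m^3-m^2&c=1,\\[2pt] 2m^3+\binom m2&c=2.\end{cases}
\]
The number $\binom n3/6$ equals $(16m^3-12m^2+2m)/9$ for $c=1$ and $(16m^3-m)/9$ for $c=2$. In both cases $N-\binom n3/6=T$. The first claim now follows from Lemma~\ref{lem:rot}, and the second holds because $N$ is an integer.
\end{proof}

\subsection{The Construction}

A point $p=(x,y)$ of a seed is specified by its \emph{interval}, whose endpoints are $x$ and $y$, and by its \emph{side} of the diagonal $x=y$. Consider two points $p=(x,y)$ and $q=(u,v)$, where the interval of $p$ ends further to the right. Swapping the coordinates of both points does not change $f$, so to evaluate it we may assume $x<y$. Then \eqref{eq:f} gives:
\begin{equation}\label{eq:table}
\begin{array}{l|l|c|c}
\text{intervals}&\text{coordinates}&f(p,q)&f(q,p)\\\hline
\text{disjoint}&u,v<x<y&2&0\\
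\text{nested}&x<u,v<y&0&0\\
\text{crossing, same side}&u<x<v<y&1&1\\
\text{crossing, opposite sides}&v<x<u<y&1&-1
\end{array}
\end{equation}

The first two rows contain the main idea. Given $j$ intervals, we may put a new one to the right of all of them, or around all of them. \emph{Neither choice changes an existing score.} The new score is $2j$ or $0$, so the weight grows by
\[
w_j=2j^2+cj
\]
or by nothing, as we wish. The last two rows provide a fine adjustment, in which one interval crosses a few others.

\begin{definition}[star]
A \emph{star} is a pair of integers $(\ell,b)$ with $0\le b\le\ell$. Its \emph{size} is $\ell+1$ and its \emph{value} is $\binom{\ell+1}2+cb$.
\end{definition}

\begin{proposition}[seeds of prescribed weight]\label{prop:build}
Let $S\subseteq\{0,\dots,m-1\}$, and take any list of stars of total size at most $m-|S|$ and total value $\rho$. Then some seed has weight $\sum_{j\in S}w_j+\rho$.
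\end{proposition}
\begin{proof}
Add stars $(0,0)$, which have value $0$, until the total size is $m-|S|$. List the indices outside $S$ in increasing order and cut this list into consecutive blocks, one of length $\ell+1$ for each star $(\ell,b)$. Call the last index of a block its \emph{hub} and the others its \emph{leaves}. Give $p_j$ the interval
\[
I_j=\begin{cases}[\,j+1,\ j+\frac32\,]&j\in S,\\[2pt] [\,a_j,\ j+1\,]&j\notin S.\end{cases}
\]
Here the $a_j$ are distinct numbers in $(0,1)$ that decrease as $j$ increases, except that each hub gets the largest number in its own block. In the block of a star $(\ell,b)$, put $b$ leaves on the same side as the hub and $\ell-b$ on the opposite side. The sides of the hubs and of the indices in $S$ are arbitrary.

Let $i<j$, so that $I_j$ ends further to the right than $I_i$. If $j\in S$, the two intervals are disjoint. If $j\notin S$, they are nested, unless $j$ is a hub and $i$ is one of its leaves, in which case they cross. By \eqref{eq:table}, each $j\in S$ has score $2j$ and contributes $w_j$ to the weight. In the block of a star $(\ell,b)$, the hub has score $\ell$, while $b$ leaves have score $1$ and the others have score $-1$. This block contributes
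\[
\frac{\ell(\ell+c)}2+b\cdot\frac{1+c}2+(\ell-b)\cdot\frac{1-c}2=\binom{\ell+1}2+cb.\qedhere
\]
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (0.5,0)--(10.5,0);
\draw[thick,red,dashed] (1,0) to[out=80,in=100] (3,0);
\draw[thick,blue] (4,0) to[out=80,in=100] (5,0);
\draw[thick,blue] (6,0) to[out=80,in=100] (7,0);
\draw[thick,blue] (8,0) to[out=80,in=100] (9,0);
\draw[thick,blue] (2,0) to[out=45,in=135] (10,0);
\foreach \x in {1,...,10} {\fill (\x,0) circle (2pt);}
\node[below] at (2.7,-0.1) {\small $h_0=-1$};
\node[below] at (4.5,-0.1) {\small $h_1=2$};
\node[below] at (6.5,-0.1) {\small $h_2=4$};
\node[below] at (8.5,-0.1) {\small $h_3=6$};
\node[below] at (10.2,-0.1) {\small $h_4=1$};
\end{tikzpicture}
\caption{The intervals for $n=20$, with $S=\{1,2,3\}$ and one star $(1,0)$. The point with the dashed interval lies below the diagonal and the others lie above it. The weight is $35=T$, and $\pi_Q$ is the $3$-balanced permutation $(12,18,2,16,4,14,6,10,1,13,8,20,11,15,7,17,5,19,3,9)$.}
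\end{figure}

\subsection{Reaching the Target}

It remains to choose $S$ and the stars. The first step is the standard greedy argument for complete sequences (see, e.g., \cite{Brown}), here with a bounded remainder.

\begin{lemma}[greedy subset sum]\label{lem:greedy}
Let $M\ge0$. Every integer $t$ with $0\le t\le7+w_1+\dots+w_M$ can be written as $\sum_{j\in S}w_j+\rho$, with $S\subseteq[M]$ and $0\le\rho\le7$.
\end{lemma}
\begin{proof}
First, $w_j\le8+w_1+\dots+w_{j-1}$ for all $j\ge1$. This holds for $j\le3$, since $(w_1,w_2,w_3)$ is $(3,10,21)$ or $(4,12,24)$. For $j\ge4$ it follows inductively from $w_j/w_{j-1}\le j^2/(j-1)^2<2$.

Now use induction on $M$, the case $M=0$ being trivial. If $t\ge w_M$, put $M$ in $S$ and subtract $w_M$ from $t$. Otherwise $t\le w_M-1$, and we leave it unchanged. Either way, what remains lies between $0$ and $7+w_1+\dots+w_{M-1}$.
\end{proof}

\begin{lemma}[absorbing the remainder]\label{lem:rem}
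Each of $0,1,\dots,7$ is the total value of a list of stars of total size at most $4$.
\end{lemma}
\begin{proof}
For $c=1$, the stars of size at most $4$ have values $0,1,\dots,9$. For $c=2$, the stars of size $1$, $2$ and $3$ have values $\{0\}$, $\{1,3\}$ and $\{3,5,7\}$, and the star $(3,0)$ has value $6$. Two stars of size $2$ give $2=1+1$ and $4=1+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Corollary~\ref{cor:nec} and Lemma~\ref{lem:rot}, only existence for $k=3$ is left. Let $n$ be admissible. By Lemma~\ref{lem:target}, $T$ is a positive integer and we need a seed of weight $T$.

Suppose that $m\ge9$. Then
\[
T<w_1+\dots+w_{m-3}=\frac{(m-3)(m-2)(2m-5)}3+c\cdot\frac{(m-3)(m-2)}2 .
\]
Indeed, compare the two fractions here with the two in \eqref{eq:T}. At $m=9$ we have $182>175$ and $21>12$, and both ratios increase with $m$. Lemma~\ref{lem:greedy} now gives $T=\sum_{j\in S}w_j+\rho$ with $S\subseteq[m-3]$ and $0\le\rho\le7$. The strict inequality forces $S\ne[m-3]$, so $m-|S|\ge4$. Lemma~\ref{lem:rem} and Proposition~\ref{prop:build} supply the seed.

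Suppose that $m\le8$. Admissibility requires $9\mid n(n-1)(n-2)$ and $n\equiv0,1\pmod4$, which leaves $n=9,20,28,29$. For these we apply Proposition~\ref{prop:build} directly:
\[
\begin{array}{c|c|c|l|l|l}
n&m&c&T&S&\text{stars}\\\hline
9&2&2&3&\varnothing&(1,1)\\
20&5&1&35=(3+10+21)+1&\{1,2,3\}&(1,0)\\
28&7&1&91=3+10+78&\{1,2,6\}&\text{none}\\
29&7&2&98=(12+84)+1+1&\{2,6\}&(1,0),\ (1,0)
\end{array}
\]
In each row the stars have total size at most $m-|S|$, as required.
\end{proof}

\section{No \texorpdfstring{$k$}{k}-Balanced Permutations for \texorpdfstring{$k\ge4$}{k>=4}}

From now on $n\ge k\ge4$ are arbitrary. For a pair $e=\{i,j\}\subseteq[n]$ with $i<j$, let $\chi_e(\pi)=\sgn(\pi(j)-\pi(i))$, and set
\[
X=\sum_e\chi_e=\pat{12}-\pat{21}.
\]
Each $\chi_e$ has mean zero, so $\E[X]=0$.

\begin{lemma}[$X$ and $X^2$ are local]\label{lem:X}
Both $X$ and $X^2$ are $k$-local, with kernels bounded in absolute value by $k^kn^{2-k}$ and $k^kn^{4-k}$, respectively.
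\end{lemma}
\begin{proof}
For $r\le4$, the number of $k$-subsets of $[n]$ containing a given $r$-subset is $B_r=\binom{n-r}{k-r}\ge(n/k)^{k-r}$. Hence
\[
X=\sum_{A\in\binom{[n]}k}\ \sum_{e\subseteq A}\frac{\chi_e}{B_2},\qquad
X^2=\sum_{A\in\binom{[n]}k}\ \sum_{e,e'\subseteq A}\frac{\chi_e\chi_{e'}}{B_{|e\cup e'|}} .
\]
The inner sums depend only on the pattern $\pi(A)$. Their absolute values are at most $k^2(k/n)^{k-2}$ and $k^4(k/n)^{k-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
If $\pi$ were $k$-balanced, Lemmas~\ref{lem:local} and~\ref{lem:X} would give both $X(\pi)=\E[X]=0$ and $X(\pi)^2=\E[X^2]>0$.
\end{proof}

\section{The Distance from Balance for \texorpdfstring{$k\ge4$}{k>=4}}

To make the last proof quantitative, we only need the size of the variance.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
We recall the classical computation. In a random permutation, the rank of the $j$-th entry among the first $j$ entries is uniform on $[j]$, and these ranks are independent. So the sums $\sum_{i<j}\chi_{\{i,j\}}$, for $j\in[n]$, are independent and uniform on $\{1-j,3-j,\dots,j-1\}$. Thus
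\[
\E[X^2]=\sum_{j=1}^n\frac{j^2-1}3=\frac{n(n-1)(2n+5)}{18}\ge\frac{n^3}9 .
\]
Now fix $\pi\in\Sym_n$. Since $|X(\pi)|\le n^2$ and $\E[X]=0$, Lemmas~\ref{lem:local} and~\ref{lem:X} give
\[
\frac{n^3}9\le\E[X^2]\le\big|X(\pi)^2-\E[X^2]\big|+n^2\,\big|X(\pi)-\E[X]\big|\le2\,k!\,k^k\,n^{4-k}\,\delta_k(\pi).\qedhere
\]
\end{proof}

\section{Discussion}

Both halves of the proof rest on squaring a sum of signs of pairs. Summing over the pairs through one point gives a square that involves three points at a time, and its value can be tuned. Summing over all pairs gives a square that involves four points at a time, and this is the obstruction. In particular, the polynomial $n(n-1)(2n+5)$, whose vanishing is the final contradiction in the non-existence proof of \cite{BLL}, is a multiple of the variance of $X$.

\paragraph{Counting $3$-balanced permutations.}
The growth rate of the number of $3$-balanced permutations is posed as a question in \cite{BLL}. Our seeds have at most three leaves, and the sides of all their other points may be chosen freely. With the intervals fixed, different choices give different permutations. Hence every admissible $n$ has at least $2^{\lfloor n/4\rfloor-3}$ permutations that are $3$-balanced. We expect the true number to be much larger.

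\end{document}
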